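# The exact price of adaptation in Laplace deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Laplace deconvolution, the known data-driven Laguerre estimators come within a logarithmic factor of the best projection estimator. We prove that no estimator can avoid this logarithm, and we find the exact constant. The optimal factor is $\Lambda_r\log m_0$, where $m_0$ is the oracle dimension and $\Lambda_r$ depends only on the order $r$ of the kernel; for example, $\Lambda_1=8/\pi^2$. A new selection rule attains this factor from discrete, irregularly spaced data. The same rule attains the exact adaptive minimax risk on all Laguerre–Sobolev balls. We also prove a non-asymptotic oracle inequality with constant one on the bias, for every kernel and design.

## 1. Setting and previous results

### 1.1 The model

We estimate $f\in L^2(0,\infty)$ from noisy observations of
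$$q(t)=\int_0^t g(t-u)f(u)\,du .$$
The kernel $g$ and the noise level are known. The risk of an estimator $\bar f$ is $R(\bar f,f)=\mathbb E_f\|\bar f-f\|^2$.

Fix $a>0$. Identify a function with its coefficient sequence $(\theta_k)_{k\ge0}$ in the Laguerre basis $\phi_k(t)=\sqrt{2a}\,e^{-at}L_k(2at)$. Let $P_m$ be the projection on the first $m$ coordinates, and put
$$P_{j,k}=P_k-P_j,\qquad b_m=\|f-P_mf\|.$$
Convolution with $g$ is a lower triangular Toeplitz matrix $G$ [1, Lemma 1]. Its upper left $m\times m$ block $G_m$ is assumed invertible. We consider two experiments.

**(C) Coefficient model.** We observe $Y=G_MP_Mf+\varepsilon\xi$, where $\xi\sim N(0,\Omega)$ and $\Omega$ is positive definite. This is model (2.9) of [1], where $\varepsilon^2=\sigma^2T/n$ and $\Omega$ encodes the design.

**(R) Regression.** We observe $y_l=q(t_l)+\sigma\xi_l$ for $1\le l\le n$. Here $0=t_0<\dots<t_n=T$, $\sigma$ is fixed, and the $\xi_l$ are independent $N(0,1)$. Let $I_l=(t_{l-1},t_l]$ and let $\Delta$ be a reference spacing. Put $\omega=|I_l|/\Delta$ on $I_l$ and $\omega=1$ on $(T,\infty)$. Define
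$$\varepsilon^2=\sigma^2\Delta,\qquad M=\lfloor aT/32\rfloor,\qquad Y_k=\sum_l y_l\int_{I_l}\phi_k,\qquad \Omega_{jk}=\int\omega\,\phi_j\phi_k\quad(j,k<M).$$
An equispaced design with $\Delta=T/n$ has $\Omega=I$.

In both experiments, let
$$X=G_M^{-1}Y,\qquad A=\varepsilon G_M^{-1}\Omega^{1/2},\qquad \varepsilon v_m=\|P_mA\|_{HS},\qquad \varepsilon\rho_m=\|P_mA\|_{op}.$$
The projection estimators are $P_mX$. As in [1, 2], the benchmark is
$$R_{or}(f)=\min_{1\le m\le M}\,(b_m^2+\varepsilon^2v_m^2).$$
We write $m_0=m_0(f)$ for the largest minimiser.

Asymptotic statements concern a sequence of experiments, indexed by $n$, with $\varepsilon\to0$. The following are assumptions (A1)–(A3) and (A4) of [1].

**(K)** For some integer $r\ge1$, $g$ is $r$ times differentiable and $g,g^{(r)}\in L^1$. Also $g^{(j)}(0)=0$ for $j\le r-2$, and $\kappa:=g^{(r-1)}(0)/(2a)^r\ne0$. The Laplace transform of $g$ has no finite zero in the closed right half-plane.

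**(E)** $\lambda_1I\le\Omega\le\lambda_2I$ for fixed $\lambda_1,\lambda_2>0$.

Call the sequence **regular** if (K) holds, $M\varepsilon^{1/r}\to\infty$, and one of the following holds:

- the experiment is (C) with $\Omega=I$;
- the experiment is (R), $\lambda_1\le\omega\le\lambda_2$, and $\lim_{u\downarrow0}\limsup_n\sup_{t\le u}|\omega(t)-1|=0$.

Thus $\Delta$ is the spacing near $t=0$, and regularity implies (E). Under (K), equispaced regression is regular when $T/n\to0$ and $T^{2r+1}/n\to\infty$.

### 1.2 Best previous results

Comte, Cuenod, Pensky and Rozenholc [1, Theorem 1] assume $\rho_m^2\le Cm^\alpha$. For any $B>0$, their penalised estimator has risk at most
$$\min_m\Big\{3b_m^2+16\varepsilon^2\big[(1+B)v_m^2+(1+B^{-1})(2\alpha+2)\rho_m^2\log m\big]+O(\varepsilon^2/m)\Big\}.\tag{1}$$
Their Theorem 2 asserts $R/R_{or}\le16(1+B)(1+o(1))$ under (K) and (E). Its proof uses $v_m^2\asymp m^{2r+1}$, which comes from writing $(m-j)^2$ for $m-j$ in a Frobenius norm in their Lemma 5.

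The journal version [2] corrects this to $v_m^2\asymp\rho_m^2\asymp m^{2r}$ and proves $R/R_{or}\le C(r)\log n$. Its explicit factor is asymptotic to $96(r+1)\log m$, at the dimension $m$ minimising its bound. It does not decide whether the logarithm is needed.

Now consider the Laguerre–Sobolev balls
$$\Theta(s,L)=\Big\{f:\sum_k(k+1)^{2s}\theta_k^2\le L^2\Big\}.$$
Vareschi [3] obtained the adaptive squared rate $(\varepsilon^2\log(1/\varepsilon))^{s/(r+s)}$ and a lower bound matching it up to logarithms. Benhaddou, Pensky and Rajapakshage [4] give the lower bound $c\,\varepsilon^{2s/(r+s)}$. The results of [5] concern ordinary Sobolev balls, which form a different scale.

When the smoothness basis diagonalises the operator, the picture is known. Adaptation is free for polynomial ill-posedness [6] and has a price for exponential ill-posedness [7, 8]. These results do not apply here, because the coordinates of $X$ are strongly correlated.

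To my knowledge, neither the necessity of the logarithm nor an exact constant was known for the present problem.

## 2. New results

### 2.1 The estimators

Fix $U_0\ge\varepsilon v_1$. We take $U_0=\varepsilon v_1$ except in Theorem 3. For $i\ge0$, put
$$U_i=2^{i/2}U_0,\qquad \ell_i=\log\big(2^i(i+1)^3\big),\qquad \tau_i=1+\sqrt{2\ell_i},\qquad K_i=(i+1)^{1/6},$$
$$k(u)=\max\{k\le M:\varepsilon v_k\le u\},\qquad k_i=k(U_i),\qquad i(m)=\min\{i:k_i\ge m\}.$$
Note that $K_i^2\le\tau_i$.

**The shrinkage estimator $\tilde f$.** Let $D_0=0$, $D_k=U_{i(k)+1}+\tau_{i(k)}\varepsilon\rho_k$ for $1\le k\le M$, and $d_j=D_{j+1}^2-D_j^2\ge0$. Let $h$ be the least-norm minimiser of
$$\sum_{j<M}\big[(1-h_j)^2X_j^2+2h_jd_j\big]\quad\text{over}\quad 1\ge h_0\ge\dots\ge h_{M-1}\ge0.$$
Put $\tilde f=(h_jX_j)_{j<M}$.

**The selected projection estimator $\hat f$.** Call a level $j\ge0$ *accepted* if, for every $i>j$, there is $x\in\mathbb R^M$ with
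$$\|x\|\le\tau_i,\qquad \|P_{k_j,k_i}(X-Ax)\|\le3K_i^2U_i.\tag{2}$$
Level $i(M)$ is always accepted, and only the tests with $i\le i(M)$ matter. Let $\hat\jmath$ be the smallest accepted level, and put
$$\hat m=k(K_{\hat\jmath}U_{\hat\jmath}),\qquad \hat f=P_{\hat m}X.$$
Neither estimator uses $r$ or any smoothness parameter.

### 2.2 Statements

**Theorem 1 (every kernel and design).** Put $l_m=\log(2v_m^2/v_1^2)$ and $x_m=l_m+3\log(1+2l_m)$. In experiment (C), for every $f$,
$$R(\tilde f,f)\le\min_{1\le m\le M}\Big\{b_m^2+\varepsilon^2\big(3v_m+(2+\sqrt{2x_m})\rho_m\big)^2\Big\}+C_0\varepsilon^2v_1^2,$$
where $C_0$ is an absolute constant. In a regular regression experiment the same bound holds for $\|f\|\le H$ and $n\ge n(H)$.

The stochastic term in (1) is at least $16\varepsilon^2\big(v_m+\rho_m\sqrt{(2\alpha+2)\log m}\big)^2$. Under the hypothesis of (1), $2x_m\le(2\alpha+2+o(1))\log m$. So Theorem 1 removes that hypothesis, lowers the bias constant from 3 to 1, and divides the leading logarithmic term by at least 16.

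For the main theorem, define
$$c_r=2r(2r-1)\big((r-1)!\big)^2,\qquad \mu_r=\min_{0\ne F\in H_0^r(0,1)}\frac{\|F^{(r)}\|^2}{\|F\|^2},\qquad \Lambda_r=\frac{4r\,c_r}{\mu_r}.$$
The $\mu_r$ are classical eigenvalues [16]: $\mu_1=\pi^2$, $\mu_2\approx500.6$ and $\mu_3=(2\pi)^6$. Hence $\Lambda_1=8/\pi^2$, $\Lambda_2\approx0.19$ and $\Lambda_3\approx0.023$.

**Theorem 2 (the exact oracle factor).** In a regular sequence of experiments, (a)–(c) hold.

(a) For every $\gamma>0$ there is $C_\gamma$ with the following property. For each $H$, all large $n$ and all $\|f\|\le H$,
$$R(\hat f,f)\le\big[(\Lambda_r+\gamma)\log m_0+C_\gamma\big]R_{or}(f).$$

(b) For every $H>0$, with the infimum over all estimators,
$$\inf_{\bar f}\ \sup_{\|f\|\le H}\frac{R(\bar f,f)}{R_{or}(f)}\sim\frac{\Lambda_r}{r}\log\frac1\varepsilon .$$

(c) For every sequence of estimators $\bar f$, there is a residual set of fixed $f\in L^2$ for which $m_0\to\infty$ and
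$$\limsup_n\frac{R(\bar f,f)}{R_{or}(f)\log m_0}\ge\Lambda_r .$$

(d) In experiment (C), assuming only (K), (E), $\varepsilon\to0$ and $M\to\infty$, statement (c) holds with $\Lambda_r\lambda_1/\lambda_2$ in place of $\Lambda_r$.

By (d), Theorem 2 of [1] is false, and no other estimator can make it true. For an equispaced design and $r=1$, the optimal ratio in (b) is asymptotic to $(4/\pi^2)\log(n/T)$.

Finally, put
$$\Gamma_{r,s}=\sup\big\{\|F\|^2:\ F\in C_c^\infty(0,\infty),\ \|F^{(r)}\|\le1,\ \|x^sF\|\le1\big\}.$$
Let $E_{r,s}$ be the lowest Dirichlet eigenvalue of $(-1)^r\partial_x^{2r}+x^{2s}$ on $(0,\infty)$. Optimising over dilations gives
$$\Gamma_{r,s}=\frac{r+s}{r^{r/(r+s)}s^{s/(r+s)}E_{r,s}}.$$
For example, $\Gamma_{1,1}=2/3$.

**Theorem 3 (exact adaptive minimax risk).** Consider a regular sequence. Fix $\nu\in(0,1]$ and build $\hat f$ with $U_0=\varepsilon^\nu v_1$. For $s,L>0$ with $s/(r+s)<\nu$, put
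$$\psi^2=L^{\frac{2r}{r+s}}\Big[\frac{4\varepsilon^2}{\kappa^2}\Big(\nu-\frac s{r+s}\Big)\log\frac1\varepsilon\Big]^{\frac s{r+s}}.$$

(a) For all such $s$ and $L$, $\ \sup_{\Theta(s,L)}R(\hat f,f)\sim\Gamma_{r,s}\psi^2$. Moreover $R(\hat f,0)=O(\varepsilon^{2\nu})$, and $\sup_{\Theta(s,L)}R(\hat f,f)=O(\varepsilon^{2\nu})$ when $s/(r+s)\ge\nu$.

(b) Every estimator with $R(\bar f,0)\le\varepsilon^{2\nu-o(1)}$ satisfies, whenever $s/(r+s)<\nu$,
$$\sup_{\Theta(s,L)}R(\bar f,f)\ge(1-o(1))\,\Gamma_{r,s}\psi^2.$$

For $\nu=1$, $\hat f$ is the estimator of Theorem 2. In that case (b) applies to every estimator that attains $\varepsilon^{2s/(r+s)}$ up to logarithms for arbitrarily large $s$. So the logarithm in the rate of [3] is necessary, and $\hat f$ has the best constant on all the balls simultaneously. The choice $\nu=s^*/(r+s^*)$ settles adaptation over $0<s\le s^*$. The constant depends on the design only through the spacing at $t=0$.

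We do not treat sub-Gaussian errors, as in [2], or a noisy kernel, as in [3].

### 2.3 Sources of the ideas

Monotone shrinkage goes back to Beran and Dümbgen [10]. Other oracle inequalities with leading constant one, or tending to one, are in [8, 9]. Choosing the smallest accepted model is Lepski's method [11, 12]. The two-point argument is that of Lepski [11] and Brown and Low [13]. The link between sharp adaptation and optimal recovery appears in [14]. Theorem 2(b) is an analogue of the $2\log n$ theorem of [15].

The rule $\hat f$ differs from Lepski's in two ways. Its acceptance region (2) is the noise ellipsoid plus a small ball, rather than one large ball. The accepted dimension is then deliberately enlarged. These two changes give the exact constants.

## 3. Non-asymptotic bounds

This section uses only the representation
$$X=P_Mf+\eta,\qquad \eta=A(\zeta+\beta),\tag{3}$$
where $\zeta$ is centred Gaussian with covariance at most $I$, and $\beta$ is deterministic with $\|\beta\|\le1$. It holds in (C) with $\beta=0$. Lemma 3 proves it in (R). It implies
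$$\mathbb E\|P_k\eta\|^2\le\varepsilon^2(v_k^2+\rho_k^2)\le2\varepsilon^2v_k^2.\tag{4}$$

Let $\mathcal E_i$ be the event that some $x$ with $\|x\|\le\tau_i$ satisfies $\|P_{k_i}(\eta-Ax)\|\le U_{i+1}$. Put
$$\Xi=\sum_{i\ge0}\|P_{k(K_iU_i)}\eta\|^2\,\mathbf 1_{\mathcal E_i^c}.$$

**Lemma 1.** $\mathbb E\,\Xi\le C_0U_0^2$ for an absolute constant $C_0$.

*Proof.* We use Gaussian isoperimetry [17]: if $Z$ is standard Gaussian and $\mathbb P(Z\in\mathcal S)\ge1/2$, then $\mathbb P(\operatorname{dist}(Z,\mathcal S)>t)\le\exp(-t^2/2)$.

Write $\zeta=QZ$ with $\|Q\|_{op}\le1$. By Markov's inequality, the closed set $\mathcal S=\{z:\|P_{k_i}AQz\|\le U_{i+1}\}$ has probability at least $1/2$. If $Z=z+z'$ with $z\in\mathcal S$ and $\|z'\|\le\sqrt{2\ell_i}$, then $x=Qz'+\beta$ shows that $\mathcal E_i$ occurs. Thus $\mathbb P(\mathcal E_i^c)\le\exp(-\ell_i)$.

Let $k=k(K_iU_i)$ and $W=\|P_kA\zeta\|^2/(4\varepsilon^2v_k^2)$. Then $4W$ is a combination of $\chi_1^2$ variables with nonnegative weights of sum at most one. Jensen's inequality gives $\mathbb E\exp W\le\sqrt2$. Also
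$$W\le\ell_i+\exp(W-\ell_i),\qquad \|P_k\eta\|^2\le(8W+2)K_i^2U_i^2.$$
So the $i$th term of $\Xi$ has expectation at most
$$14(1+\ell_i)\exp(-\ell_i)K_i^2U_i^2=14(1+\ell_i)(i+1)^{-8/3}U_0^2 .$$
This is summable because $\ell_i=O(i)$. ∎

**Proof of Theorem 1.** Fix $m$ and put $u_j=1-h_j$. Two perturbations preserve the constraints on $h$: multiplying $(h_j)_{j\ge m}$ by $1-t$, and multiplying $(u_j)_{j<m}$ by $1-t$, for $0\le t\le1$. Differentiating the criterion at $t=0$ gives
$$\sum_{j\ge m}h_jd_j\le\sum_{j\ge m}h_ju_jX_j^2,\qquad \sum_{j<m}u_j^2X_j^2\le\sum_{j<m}u_jd_j=D_m^2-\sum_{j<m}h_jd_j.$$
For $j<m$, use $h_jX_j-\theta_j=\eta_j-u_jX_j$ and the Cauchy–Schwarz inequality. For $m\le j<M$, use the identity
$$(h_jX_j-\theta_j)^2=h_j\eta_j^2+u_j\theta_j^2-h_ju_jX_j^2.$$
Together these give
$$\|\tilde f-f\|^2\le b_m^2+\big(D_m+\|P_m\eta\|\big)^2+\sum_{j<M}h_j(\eta_j^2-d_j).$$
By summation by parts, the last sum is at most $\max_k(\|P_k\eta\|^2-D_k^2)_+$. On $\mathcal E_{i(k)}$ we have $\|P_k\eta\|\le D_k$, and off it $\|P_k\eta\|^2\le\Xi$. So the sum is at most $\Xi$. By (4) and Lemma 1,
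$$R(\tilde f,f)\le b_m^2+(D_m+\varepsilon v_m+\varepsilon\rho_m)^2+C_0\varepsilon^2v_1^2.$$
Finally $2^{i(m)}\le2v_m^2/v_1^2$, so $U_{i(m)+1}\le2\varepsilon v_m$ and $\ell_{i(m)}\le x_m$. ∎

The next lemma reduces the risk of $\hat f$ to a deterministic problem. Let $\mathcal J_i(f)$ be the set of $j\le i$ for which some $x$ satisfies
$$\|x\|\le\tau_i,\qquad\|P_{k_j,k_i}(f-Ax)\|\le4K_i^2U_i.\tag{5}$$
It contains $i$. Put
$$B_i(f)=\max_{j\in\mathcal J_i(f)}b_{k(K_jU_j)}.$$

**Lemma 2.** For every $i$ and $f$, we have $B_i(f)\le b_{k_i}+5\tau_iU_i$ and
$$R(\hat f,f)\le B_i(f)^2+CK_i^{-2}\big(b_{k_i}^2+\tau_i^2U_i^2\big),$$
where $C$ is absolute.

*Proof.* The first claim follows from (5), $\|P_{k_i}A\|_{op}\le U_i$ and $K_i^2\le\tau_i$. For the second, the loss of $\hat f$ is $\|P_{\hat m}\eta\|^2+b_{\hat m}^2$.

*Stochastic term.* Let $J$ be the smallest $j\ge i$ with $K_{j+1}^2U_{j+1}\ge b_{k_i}$. Either $J=i$ or $K_J^2U_J<b_{k_i}$. Hence $K_JU_J\le\max(K_iU_i,\,b_{k_i}/K_i)$.

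If $\hat\jmath\le J$, then $\|P_{\hat m}\eta\|\le\|P_{k(K_JU_J)}\eta\|$.

If $\hat\jmath>J$, then level $j=\hat\jmath-1\ge i$ fails (2) for some index $i'\ge\hat\jmath$. We have
$$\|P_{k_j,k_{i'}}f\|\le b_{k_i}\le K_{i'}^2U_{i'},\qquad U_{i'+1}\le2K_{i'}^2U_{i'},$$
so this cannot happen on $\mathcal E_{i'}$. Therefore $\|P_{\hat m}\eta\|^2\le\Xi$.

Combining the two cases with (4) and Lemma 1,
$$\mathbb E\|P_{\hat m}\eta\|^2\le2K_i^2U_i^2+2K_i^{-2}b_{k_i}^2+C_0U_0^2.$$

*Bias term.* If $\hat\jmath\ge i$, then $b_{\hat m}\le\min(B_i(f),b_{k_i})$. If $\hat\jmath<i$, then (2) provides $x$ with $\|x\|\le\tau_i$ and
$$\|P_{k_{\hat\jmath},k_i}(f-Ax)\|\le3K_i^2U_i+\|P_{k_i}\eta\|.$$
So we always have $b_{\hat m}\le b_{k_i}+4\tau_iU_i+\|P_{k_i}\eta\|$. On the event $\|P_{k_i}\eta\|\le K_i^2U_i$ we also have $b_{\hat m}\le B_i(f)$. By (4), that event fails with probability at most $2K_i^{-4}$. Thus
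$$\mathbb E\,b_{\hat m}^2\le B_i(f)^2+4K_i^{-4}(b_{k_i}+4\tau_iU_i)^2+4U_i^2.$$
Add the two bounds and use $U_0^2\le U_i^2\le K_i^2U_i^2\le K_i^{-2}\tau_i^2U_i^2$. ∎

## 4. The kernel and the design

Assume (K) from now on. For a sequence $c$ and for $F\in C_c^\infty(0,\infty)$, put
$$S_mc(x)=m^{1/2}c_{\lfloor mx\rfloor},\qquad F^{[m]}=\big(m^{-1/2}F(k/m)\big)_{k\ge0}.$$
Then $S_m$ is an isometry of $\ell^2$ into $L^2(0,\infty)$, and $S_mF^{[m]}\to F$. Let
$$V^rh(x)=\int_0^x\frac{(x-y)^{r-1}}{(r-1)!}\,h(y)\,dy.$$
The squared Hilbert–Schmidt norm of $V^r$ on $L^2(0,1)$ is $1/c_r$.

### 4.1 The symbol

Let $\mathcal Lg$ be the Laplace transform of $g$. Integration by parts gives
$$p^r\mathcal Lg(p)=g^{(r-1)}(0)+\mathcal Lg^{(r)}(p).$$
By the Riemann–Lebesgue lemma, the last term tends to zero as $|p|\to\infty$ in $\operatorname{Re}p\ge0$. So $\mathcal Lg(p)$ and $p\,\mathcal Lg(p)$ are bounded there, and Plancherel's theorem gives
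$$\|q\|+\|q'\|\le C\|f\|.\tag{6}$$

Put $z=(p-a)/(p+a)$. The Laplace transform of $\phi_k$ is $\sqrt{2a}\,z^k/(p+a)$. Hence, as observed in [1], $G$ multiplies the series $\sum\theta_kz^k$ by
$$\mathcal Lg(p)=(1-z)^rw(z),\qquad w(z)=\Big(\frac{p+a}{2a}\Big)^r\mathcal Lg(p).$$
By (K), both $w$ and $1/w$ are analytic in the unit disc and continuous on its closure, and $w(1)=\kappa$. Such functions are uniform limits of polynomials. So for $W=w$ or $W=1/w$, and any $\gamma>0$, there is a polynomial $\pi$ with
$$\sup_{|z|\le1}\big|W(z)-W(1)-(1-z)\pi(z)\big|\le\gamma.\tag{7}$$
Multiplication by a bounded analytic function has operator norm at most its supremum norm. Also, taking upper left blocks respects products of lower triangular matrices.

Let $\nabla$ be multiplication by $1-z$, and $\nabla_k$ its $k\times k$ block. The entries of $\nabla^{-r}$ are $\binom{i-j+r-1}{r-1}$ for $i\ge j$. So the integral kernel of $m^{-r}S_m\nabla^{-r}S_m^*$ converges to that of $V^r$, boundedly and almost everywhere, on each square $[0,N]^2$. Thus
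$$m^{-r}S_m\nabla^{-r}S_m^*\to V^r\quad\text{in Hilbert–Schmidt norm on }L^2(0,N).\tag{8}$$
In particular $\|\nabla_k^{-r}\|_{HS}^2\sim k^{2r}/c_r$. Also $\|\nabla_k^{1-r}\|_{HS}=o(k^r)$; for $r=1$ this norm is $\sqrt k$. By (7) with $W=1/w$,
$$\|G_k^{-1}-\kappa^{-1}\nabla_k^{-r}\|_{HS}\le\gamma\|\nabla_k^{-r}\|_{HS}+\|\pi\|_\infty\|\nabla_k^{1-r}\|_{HS}.$$
Since $\gamma$ is arbitrary,
$$\|G_k^{-1}-\kappa^{-1}\nabla_k^{-r}\|_{HS}=o(k^r),\qquad \|G_k^{-1}\|_{HS}^2\sim\frac{k^{2r}}{c_r\kappa^2}.\tag{9}$$
Under (E), it follows that $v_m\asymp m^r$, uniformly in $n$ and $1\le m\le M$.

Taylor's formula gives $m^j\nabla^jF^{[m]}-(F^{(j)})^{[m]}\to0$ in $\ell^2$ for each $j$. Using this for $j=r$ and $j=r+1$, together with (7) for $W=w$, we get in the same way
$$m^rGF^{[m]}-\kappa\,(F^{(r)})^{[m]}\to0\quad\text{in }\ell^2.\tag{10}$$

### 4.2 Discrete data

**Lemma 3.** In a regular regression experiment, (3) holds for all $\|f\|\le H$ once $n\ge n(H)$.

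*Proof.* For $u=\sum_{k<M}c_k\phi_k$,
$$\operatorname{Var}\sum_kc_kY_k=\sigma^2\sum_l\Big(\int_{I_l}u\Big)^2\le\varepsilon^2\int\omega u^2.$$
So $\zeta=\varepsilon^{-1}\Omega^{-1/2}(Y-\mathbb EY)$ has covariance at most $I$.

Let $\bar q=\sum_lq(t_l)\mathbf 1_{I_l}$. Then $\mathbb EY=P_M\bar q$, and Cauchy–Schwarz on each $I_l$ gives
$$\|\bar q-q\mathbf 1_{(0,T]}\|\le\lambda_2\Delta\|q'\|.\tag{11}$$
Next,
$$|L_k(x)|\le\sum_j\frac{(kx)^j}{(j!)^2}\le\exp(2\sqrt{kx})\le\exp(x/4)\qquad\text{for }x\ge64k.$$
Hence $\int_T^\infty\phi_k^2\le2\exp(-aT)$ for $k<M$. By (6), (11) and $T\varepsilon^{1/r}\to\infty$,
$$\|\mathbb EY-P_Mq\|\le C\big(\Delta+\sqrt{M\exp(-aT)}\big)\|f\|=o(\varepsilon)\|f\|.$$
Since $P_Mq=G_MP_Mf$, we can take $\beta=\varepsilon^{-1}\Omega^{-1/2}(\mathbb EY-P_Mq)$. ∎

### 4.3 The scaling limit

Let $d(e)$ be the Mahalanobis distance between the laws of the full data under $f$ and under $f+e$. Thus $d(e)=\varepsilon^{-1}\|\Omega^{-1/2}P_MGe\|$ in (C), and $d(e)^2=\sigma^{-2}\sum_l(Ge)(t_l)^2$ in (R).

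**Lemma 4.** In a regular sequence, let $n,m\to\infty$ with $m\le M$. Let $\tau\ge1$ and $\psi\sim\varepsilon\tau m^r/|\kappa|$, where both may vary along the sequence.

(a) $v_m^2\sim m^{2r}/(c_r\kappa^2)$.

(b) Suppose $\|x\|\le(1+o(1))\tau$. Then along a subsequence $S_mAx/\psi\to V^rh$ for some $h\in L^2(0,\infty)$ with $\|h\|\le1$. The convergence is in $L^2(0,N)$ for every integer $N$ such that $Nm\le M$ eventually.

(c) If $\psi$ is bounded and $F\in C_c^\infty(0,\infty)$, then $\limsup d(\psi F^{[m]})/\tau\le\|F^{(r)}\|$.

*Proof.* In (C), read $\omega\equiv1$. The three-term Laguerre recurrence gives, for a finite sum $u=\sum c_k\phi_k$,
$$\int_0^\infty t\,u(t)^2dt=\frac1{2a}\sum_k(k+1)(c_{k+1}-c_k)^2 .$$
For $c=F^{[m]}$ this is $O(1/m)$. So these functions concentrate at $t=0$, and the conditions on $\omega$ imply
$$\|(\omega-1)F^{[m]}\|\to0.\tag{12}$$
If $F$ is supported in $(0,1)$ and $k\le M$ tends to infinity, it follows that
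$$\|(\Omega^{1/2}-I)F^{[k]}\|\le\|(\Omega-I)F^{[k]}\|\to0.$$
By (8), $k^{-r}\nabla_k^{-r}$ is within $\gamma+o(1)$, in Hilbert–Schmidt norm, of a fixed finite sum of matrices $F_1^{[k]}\otimes F_2^{[k]}$ with $F_1,F_2\in C_c^\infty(0,1)$. Since $\Omega$ is bounded, $\|\nabla_k^{-r}P_k(\Omega^{1/2}-I)\|_{HS}=o(k^r)$. Together with (9), this gives
$$\|\varepsilon^{-1}P_kA-\kappa^{-1}\nabla_k^{-r}P_k\|_{HS}=o(k^r).\tag{13}$$
Part (a) follows.

For (b), pass to a subsequence along which $\operatorname{sign}(\kappa)S_mx/\tau$ converges weakly to some $h$ with $\|h\|\le1$. Then apply (13) with $k=Nm$, (8), and the compactness of $V^r$ on $L^2(0,N)$.

For (c), put $e=\psi F^{[m]}$. In (R), $\varepsilon d(e)=\|\omega^{-1/2}\bar q\|$ with $q=Ge$. By (6) and (11),
$$\varepsilon d(e)\le\|\omega^{-1/2}Ge\|+O(\varepsilon^2).$$
This inequality is immediate in (C). By (10), and (12) applied to $F^{(r)}$, the right side equals $\varepsilon\tau(\|F^{(r)}\|+o(1))$. ∎

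### 4.4 A two-point bound

**Lemma 5** (cf. [11, 13]). Suppose that along a sequence $y\to\infty$, $R(\bar f,f_0)\le\|e\|^2\exp(-y)$, and $\limsup d(e)^2/(2y)<1$. Then
$$R(\bar f,f_0+e)\ge(1-o(1))\|e\|^2.$$

*Proof.* Fix $\gamma\in(0,1)$ and let $\mathcal A=\{\|\bar f-f_0\|>\gamma\|e\|\}$. Then $\mathbb P_{f_0}(\mathcal A)\le\gamma^{-2}\exp(-y)$. Write $d=d(e)$. Under $f_0+e$, the log-likelihood ratio has law $N(d^2/2,d^2)$. Choose $c$ with $\limsup d^2/(2y)<c<1$. By Chebyshev's inequality,
$$\mathbb P_{f_0+e}(\mathcal A)\le\exp(cy)\,\mathbb P_{f_0}(\mathcal A)+\mathbb P\big(N(d^2/2,d^2)>cy\big)\to0.$$
Off $\mathcal A$, the loss at $f_0+e$ is at least $(1-\gamma)^2\|e\|^2$. Let $\gamma\to0$. ∎

## 5. Proof of Theorem 2

### 5.1 The upper bound

Let $m\le M/2$, $i=i(2m)$ and $\psi=\varepsilon\tau_im^r/|\kappa|$. Then $2^i\asymp m^{2r}$ and $\tau_iU_i\asymp\psi$. As $m,n\to\infty$,
$$\tau_i^2\sim4r\log m,\qquad K_i^2U_i=o(\psi),\qquad \psi^2/\mu_r\sim\Lambda_r\varepsilon^2v_m^2\log m.\tag{14}$$

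**Claim.** For each $\gamma>0$ there is $\delta>0$ such that $m,n\ge1/\delta$ and $b_m\le\delta\psi$ imply $B_i(f)^2\le(\mu_r^{-1}+\gamma)\psi^2$.

Suppose not. Then there is a sequence with $m,n\to\infty$ and $b_m=o(\psi)$, together with $j$ and $x$ satisfying (5), such that
$$b_{k_j}^2>(\mu_r^{-1}+\gamma)\psi^2.$$
Eventually $k_j<m$. Since $k_i\ge2m$, (5) and (14) give
$$\|P_{m,2m}Ax\|=o(\psi),\qquad b_{k_j}\le\|P_mAx\|+o(\psi).$$
By Lemma 4(b), along a subsequence $S_mAx/\psi\to F=V^rh$ in $L^2(0,2)$, with $\|h\|\le1$.

The first relation shows that $F=0$ on $(1,2)$. Hence $F,\dots,F^{(r-1)}$ vanish at both $0$ and $1$. So $F\in H_0^r(0,1)$ and $\int_0^1F^2\le1/\mu_r$. The second relation then gives $\limsup b_{k_j}^2/\psi^2\le1/\mu_r$. This contradiction proves the claim.

Decrease $\delta$ if necessary. Under the conditions of the claim, Lemma 2 then gives $R(\hat f,f)\le(\mu_r^{-1}+2\gamma)\psi^2$.

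In all cases, Lemma 2 gives $R(\hat f,f)\le C(b_m^2+\psi^2)$. If $b_m>\delta\psi$ or $m<1/\delta$, this is at most $C_\delta(b_m^2+\varepsilon^2v_m^2)$.

Using (14) and renaming $\gamma$, we obtain, for all large $n$ and all $m\le M/2$,
$$R(\hat f,f)\le(\Lambda_r+\gamma)\varepsilon^2v_m^2\log m+C_\gamma(b_m^2+\varepsilon^2v_m^2).$$
If $\|f\|\le H$, then $\varepsilon^2v_{m_0}^2\le H^2+\varepsilon^2v_1^2$. So $m_0=O(\varepsilon^{-1/r})$, and $m_0\le M/2$ for large $n$. Taking $m=m_0$ proves (a) and the upper bound in (b).

### 5.2 The lower bounds

Let $m\to\infty$ with $m\le M$ and $\varepsilon m^r\sqrt{\log m}\to0$. Suppose $R(\bar f,f_0)\le\varepsilon^2m^{o(1)}$. We show that for each $\Lambda<\Lambda_r$ there are perturbations $e=P_me$ with $\|e\|\to0$ such that, eventually,
$$R(\bar f,f_0+e)\ge\Lambda\,\varepsilon^2v_m^2\log m.\tag{15}$$
By the definition of $\mu_r$, there is $F\in C_c^\infty(0,1)$ with $\|F^{(r)}\|<1$ and $4rc_r\|F\|^2>\Lambda$. Put
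$$\tau^2=4r\log m,\qquad\psi=\varepsilon\tau m^r/|\kappa|,\qquad e=\psi F^{[m]}.$$
By Lemma 4(a), $\|e\|^2\sim4rc_r\|F\|^2\varepsilon^2v_m^2\log m$. By Lemma 4(c), Lemma 5 applies with $y\sim2r\log m=\tau^2/2$. This proves (15).

**Proof of (b).** It suffices to consider subsequences along which the supremum of the ratio is $O(\log(1/\varepsilon))$. There $R(\bar f,0)=O(\varepsilon^2\log(1/\varepsilon))$. Apply (15) with $f_0=0$ and $m=\lfloor(\varepsilon\log(1/\varepsilon))^{-1/r}\rfloor$. The lower bound follows because $R_{or}(e)\le\varepsilon^2v_m^2$ and $\log m\sim r^{-1}\log(1/\varepsilon)$.

**Proof of (c).** For rational $\Lambda\in(0,\Lambda_r)$ and integer $N$, let
$$\mathcal F_{\Lambda,N}=\big\{f:\ R(\bar f,f)\le\Lambda(1+\log m_0(f))R_{or}(f)\text{ for all }n\ge N\big\}.$$
For each $n$, the law of the data is continuous in $f$ in total variation. By truncating the loss, the risk is therefore lower semicontinuous. The function $R_{or}$ is continuous, and the largest minimiser $m_0$ is upper semicontinuous. So $\mathcal F_{\Lambda,N}$ is closed.

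Suppose it has an interior point. Then it contains a ball around a finite Laguerre sum $f_0$. For this $f_0$, $m_0$ is bounded and $R_{or}=O(\varepsilon^2)$, so $R(\bar f,f_0)=O(\varepsilon^2)$.

Let $m\to\infty$ slowly and apply (15) with some $\Lambda'\in(\Lambda,\Lambda_r)$. Eventually $f_0+e$ lies in the ball and in the range of $P_m$. Since $v_k$ is strictly increasing, $m_0(f_0+e)\le m$ and $R_{or}(f_0+e)\le\varepsilon^2v_m^2$. So (15) contradicts $f_0+e\in\mathcal F_{\Lambda,N}$.

The union of the sets $\mathcal F_{\Lambda,N}$ is therefore meagre, as is the set of finite Laguerre sums. For any other $f$, we have $b_m>0$ for every $m$ while $R_{or}\to0$. Hence $m_0\to\infty$, and the asserted inequality holds.

**Proof of (d).** Here
$$d(e)\le\frac{\|Ge\|}{\varepsilon\sqrt{\lambda_1}},\qquad v_m^2\le\lambda_2\|G_m^{-1}\|_{HS}^2.$$
Multiply the perturbation above by $\sqrt{\lambda_1}$, and use (9) and (10) in place of Lemma 4. This gives (15) for every $\Lambda<\Lambda_r\lambda_1/\lambda_2$. The category argument is unchanged. ∎

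## 6. Proof of Theorem 3

On $\Theta(s,L)$ we have $b_k\le Lk^{-s}$. Lemma 2 with $i=0$ gives $R(\hat f,f)\le C(b_{k_0}^2+U_0^2)$, and $k_0\asymp\varepsilon^{(\nu-1)/r}$. This proves the two $O(\varepsilon^{2\nu})$ statements.

Now let $s/(r+s)<\nu$, and put
$$\tau^2=4\Big(\nu-\frac s{r+s}\Big)\log\frac1\varepsilon,\qquad m=\Big\lceil\Big(\frac{L|\kappa|}{\varepsilon\tau}\Big)^{1/(r+s)}\Big\rceil.$$
Then
$$\psi\sim\varepsilon\tau m^r/|\kappa|\sim Lm^{-s},\qquad\log(\psi^2/\varepsilon^{2\nu})\sim\tau^2/2,\qquad U_0=o(\varepsilon m^r).\tag{16}$$

### 6.1 The lower bound

Take a nonzero $F\in C_c^\infty(0,\infty)$ with $\|F^{(r)}\|<1$ and $\|x^sF\|<1$, and put $e=\psi F^{[m]}$. By (16) and Riemann sums,
$$\sum_k(k+1)^{2s}e_k^2\to L^2\|x^sF\|^2.$$
So $e\in\Theta(s,L)$ eventually. By Lemma 4(c) and (16), Lemma 5 applies with $f_0=0$ and $y\sim\tau^2/2$. Hence $R(\bar f,e)\ge(1-o(1))\psi^2\|F\|^2$. Taking the supremum over $F$ proves (b). This bound applies in particular to $\hat f$.

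### 6.2 The upper bound

Let $N=\lfloor\log\log(1/\varepsilon)\rfloor$. Then $Nm\le M$ eventually. Put $i=i(Nm)$. By (16),
$$U_i\asymp N^r\psi/\tau,\qquad\tau_i\sim\tau,\qquad K_i^2\asymp\tau^{2/3}.$$
Consequently $K_i^2U_i=o(\psi)$, and the remainder in Lemma 2 is $o(\psi^2)$ uniformly on $\Theta(s,L)$. It remains to show that
$$\limsup B_i(f)^2/\psi^2\le\Gamma_{r,s}$$
for every sequence $f=f_n\in\Theta(s,L)$. We may pass to subsequences.

Choose $j$ and $x$ satisfying (5) with $B_i(f)=b_l$, where $l=k(K_jU_j)$. If $l/m\to\infty$, then $b_l\le Ll^{-s}=o(\psi)$, and we are done.

So assume $l=O(m)$. Then $l<M$, and therefore
$$K_jU_j<\varepsilon v_{l+1}=O(\varepsilon m^r).$$
It follows that $U_j=o(\varepsilon m^r)$. Indeed, if $j\to\infty$ then $K_j\to\infty$, and if $j$ is bounded then $U_j=O(U_0)$. Thus
$$\|P_{k_j}Ax\|\le\tau_iU_j=o(\psi).$$
This is the step that uses the enlargement of the accepted dimension.

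Put $f^*=f-P_{k_j}f$. By (5), $\|P_{Nm}(f^*-Ax)\|=o(\psi)$. By Lemma 4(b), the functions $F_n=S_mf^*/\psi$ converge in $L^2$ on bounded intervals to $F=V^rh$, with $\|h\|\le1$. Moreover,
$$\int_0^\infty x^{2s}F_n(x)^2dx\le\frac{1}{\psi^2m^{2s}}\sum_k(k+1)^{2s}\theta_k^2\le1+o(1).$$
So $\|x^sF\|\le1$, and the tails of the $F_n$ are uniformly small. Hence $F_n\to F$ in $L^2(0,\infty)$, and
$$B_i(f)/\psi\le\|f^*\|/\psi\to\|F\|.$$

Both $F$ and $F^{(r)}=h$ lie in $L^2$, and $F,\dots,F^{(r-1)}$ vanish at $0$. So $F\in H_0^r(0,\infty)$. By cutting off at infinity, translating to the right and mollifying, $F$ is a limit of functions in $C_c^\infty(0,\infty)$ for the norm $\|F\|_{H^r}+\|x^sF\|$. Therefore $\|F\|^2\le\Gamma_{r,s}$. ∎
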